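\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\XGP}{\mathfrak{X}\text{-}\mathcal{GP}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{A short proof of maximum deconstructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cox's theorem that Vop\v{e}nka's Principle implies maximum deconstructibility for modules and complexes, including its conclusions about $\fX$-Gorenstein Projective modules and Kaplansky classes. The filtrations are read off from a family of elementary submodels indexed by finite sets, and these submodels are obtained directly from the statement of Vop\v{e}nka's Principle. The proof does not use the ``top-down'' characterization of deconstructibility, stationary sets, or $C^{(n)}$-extendible cardinals.
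\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Resolutions by a class of modules can stand in for projective resolutions when the class is \emph{precovering}. Since the work on the Flat Cover Conjecture (Eklof--Trlifaj~\cite{ET}; Bican--El Bashir--Enochs~\cite{BEE}), a standard way to obtain precovers has been to show that the class is \emph{deconstructible}, meaning that its members are transfinite extensions of members of bounded size.

Cox~\cite{Cox} showed that, under \textbf{Vop\v{e}nka's Principle (VP)}, two weak closure properties suffice for deconstructibility. We give a simpler proof of his theorem, in its original generality. The terminology is explained in Sections \ref{sec_Prelim} and \ref{sec_AE}.

\begin{theorem}[{Cox \cite[Theorem 1.4]{Cox}}]\label{thm_Main}
Assume VP. Let $R$ be a ring, and let $\K$ be a class of $R$-modules or of complexes of $R$-modules.
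\begin{enumerate}[label=(\Alph*)]
\item\label{item_A} If $\K$ is eventually almost everywhere closed both under quotients and under transfinite extensions, then it is deconstructible.
\item\label{item_B} The class $\XGP$ of $\fX$-Gorenstein Projective modules is deconstructible, whatever the class $\fX$ of $R$-modules.
\item\label{item_C} If $\K$ is eventually almost everywhere closed under quotients, then it is a Kaplansky class.
\end{enumerate}
\end{theorem}

\begin{corollary}[Cox \cite{Cox}]\label{cor_Precover}
Under VP, every class of the form $\XGP$ is precovering.
\end{corollary}

Part \ref{item_A} is known as \emph{Maximum Deconstructibility}. Cox, Poveda and Trlifaj~\cite{CPT} showed that it has large cardinal strength, and Cox~\cite{CoxVP} later showed that it is equivalent to VP. For the ordinary Gorenstein Projectives, part \ref{item_B} is due to \v{S}aroch and needs only a proper class of strongly compact cardinals; see \cite{CS}.

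The two proofs of Theorem \ref{thm_Main} compare as follows. Both concern elementary submodels $\N$ that \emph{reflect} a given $M\in\K$, in the sense that the trace of $\N$ on $M$ is again in $\K$.
\begin{enumerate}[label=(\roman*)]
\item The proof in \cite{Cox} starts from the equivalence of VP with the existence of $C^{(n)}$-extendible cardinals \cite{BCMR}. An analysis of transitive collapses gives a stationary set of small reflecting models, which is then shown to be a club. Kueker's Theorem, an induction and a transfer lemma extend reflection to all suitable models of any size. Finally, a ``top-down'' characterization of deconstructibility \cite[Theorem 1.1]{Cox} turns this into a filtration. The survey \cite{CoxSurvey} simplifies the proof of that characterization for cardinals above $|R|$, and states the stationary-to-club step separately.

\item The proof here rests on the remark that a filtration needs only \emph{one chain} of reflecting models. Any chain will do, since the hypothesis on quotients applies to every nested pair. A chain can be built as soon as the small reflecting models are \emph{cofinal} (Lemma \ref{lem_Chain}). Cofinality, in turn, comes straight from VP: name the elements to be captured by constants, and take the range of an elementary embedding (Theorem \ref{thm_LS}).
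\end{enumerate}

Thus the top-down characterization is neither used nor reproved, and our proof of Theorem \ref{thm_Main} assumes only textbook facts about modules and elementary submodels. Besides the definitions, we take from \cite{Cox} the observation that the two closure hypotheses together preserve reflection along chains, the induction on the size of $M$, and the way \ref{item_B} is reduced to \ref{item_A}. All of these steps are proved below. Lemmas \ref{lem_Chain} and \ref{lem_SR} are standard arguments, and are credited where they appear.

Section \ref{sec_Prelim} fixes notation. Section \ref{sec_AE} states the closure properties and verifies them in the Gorenstein case. Section \ref{sec_Filt} constructs the filtrations, working in ZFC. Section \ref{sec_VP} applies VP and completes the proof, and Section \ref{sec_Question} recalls an open question.

\section{Preliminaries on filtrations and elementary submodels}\label{sec_Prelim}

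Fix a unital ring $R$. As in \cite{Cox}, classes are definable with parameters, so that VP and Theorem \ref{thm_Main} are schemes, and $\K$ is understood to be closed under isomorphism. We regard a module as a complex concentrated in degree $0$. Every definition below then specializes to its module version, so it is enough to treat complexes $M=(d_n\colon M_n\to M_{n+1})_{n\in\mathbb Z}$. We write $|M|=\sum_n|M_n|$ and $Z_0(M)=\ker d_0$, and we let $\K^{\le\kappa}$ denote the class of $M\in\K$ with $|M|\le\kappa$.

A \textbf{continuous chain} is a nonempty, $\subseteq$-increasing, ordinal-indexed sequence whose term at each limit index is the union of the earlier terms.\footnote{We allow repetitions. This is immaterial, since deleting them leaves a continuous chain with the same union.} For a class $\cC$, we write $M\in\Filt(\cC)$ if $M$ is the union of a continuous chain of subcomplexes that starts at $0$ and whose consecutive quotients are isomorphic to members of $\cC$. Such a chain is a \textbf{$\cC$-filtration} of $M$. Refining each step of a filtration shows that
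\begin{equation}\label{eq_Refine}
\Filt(\Filt(\cC))=\Filt(\cC).
\end{equation}
The class $\K$ is:
\begin{itemize}
\item \textbf{deconstructible} if $\K\subseteq\Filt(\K^{\le\kappa})$ for some cardinal $\kappa$;
\item \textbf{closed under transfinite extensions} if $\Filt(\K)\subseteq\K$;
\item a \textbf{${<}\kappa$-Kaplansky class} if, given $M\in\K$ and sets $X_n\subseteq M_n$ of size ${<}\kappa$ ($n\in\mathbb Z$), there is a subcomplex $A$ such that $A$ and $M/A$ are in $\K$, and each $A_n$ is ${<}\kappa$-presented and contains $X_n$. It is a \textbf{Kaplansky class} if this holds for some infinite cardinal $\kappa$.
\end{itemize}
For $\kappa>|R|+\aleph_0$, a module is ${<}\kappa$-presented exactly when it has size ${<}\kappa$. So our definition of deconstructibility agrees with the one in \cite{Cox}, which is phrased in terms of presentations.

The letter $\theta$ always denotes a regular uncountable cardinal, $H_\theta$ is the set of all sets of hereditary size ${<}\theta$, and $\N\prec H_\theta$ means that $(\N,\in)$ is an elementary submodel of $(H_\theta,\in)$; see \cite{Jech}. If $\N\subseteq\N'$ are two such models then $\N\prec\N'$, and the union of a chain of such models is another one. We count $R$ as part of the data of a complex. Thus if $M\in\N\prec H_\theta$, then $R$ and all the $M_n$ and $d_n$ are elements of $\N$. The \textbf{trace} $M\res\N$ is the subcomplex of $M$ whose $n$-th term is generated by $\N\cap M_n$.

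\begin{fact}\label{fact_Trace}
Let $M\in\N\prec H_\theta$. If $R\subseteq\N$, then the $n$-th term of $M\res\N$ is $\N\cap M_n$. The inclusion $R\subseteq\N$ holds whenever $\N\cap\mu$ is transitive for some cardinal $\mu>|R|$.
\end{fact}
\begin{proof}
The model $\N$ is closed under every function belonging to it. For the first assertion, apply this to the module operations. For the second, apply it to a bijection $|R|\to R$ in $\N$, noting that $|R|\in\N\cap\mu$ and hence $|R|\subseteq\N$.
\end{proof}

\section{Almost everywhere closure properties}\label{sec_AE}

\begin{definition}[{\cite[Definition 5.1]{Cox}}]\label{def_AE}
Let $\mu$ be regular and uncountable. In the two clauses below, $M$ ranges over $\K$, $\theta$ is arbitrary, and the models range over those elementary submodels of $H_\theta$ that have $M$ as an element and have transitive intersection with $\mu$.
\begin{enumerate}[label=(\alph*)]
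\item\label{item_Quot} $\K$ is \textbf{$\mu$-almost everywhere ($\mu$-a.e.) closed under quotients} if $(M\res\N')/(M\res\N)\in\K$ whenever $\N\subseteq\N'$ and both $M\res\N$ and $M\res\N'$ are in $\K$.
\item\label{item_Ext} $\K$ is \textbf{$\mu$-a.e.\ closed under transfinite extensions} if $M\res\bigcup_{\xi<\eta}\N_\xi\in\K$ for every continuous chain $\langle\N_\xi:\xi<\eta\rangle$ such that $M\res\N_0$ and all the quotients $(M\res\N_{\xi+1})/(M\res\N_\xi)$, $\xi+1<\eta$, are in $\K$.
\end{enumerate}
\textbf{Eventually almost everywhere} means $\mu$-a.e.\ for all sufficiently large regular $\mu$.
\end{definition}

\subsection{The Gorenstein case}\label{sec_Gor}

This subsection is not needed for parts \ref{item_A} and \ref{item_C}. Given a class $\fX$ of modules, let $\K_\fX$ consist of the exact complexes $P$ of projective modules such that $\Hom_R(P,X)$ is exact for all $X\in\fX$. The class of \textbf{$\fX$-Gorenstein Projective} modules is
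\[
\XGP=\{Z_0(P): P\in\K_\fX\}.
\]
The next lemma is contained in \cite[Corollary 5.4]{Cox}. Its first part uses a dual basis, as Cox does. Its second part is the argument of Eklof's Lemma; compare Enochs--Iacob--Jenda~\cite{EIJ}.

\begin{lemma}\label{lem_Gor}
The class $\K_\fX$ is $\mu$-a.e.\ closed under quotients for every regular uncountable $\mu>|R|$. It is also closed under all transfinite extensions.
\end{lemma}
\begin{proof}
Add an injective cogenerator to $\fX$. This does not change $\K_\fX$, and exactness of a complex now follows from its $\Hom_R(-,X)$-exactness for all $X\in\fX$. So exactness needs no separate check.

\emph{Quotients.} Let $P\in\K_\fX$ and $\N\subseteq\N'$ be as in Definition \ref{def_AE}\ref{item_Quot}, and put $A=P\res\N$ and $B=P\res\N'$. By Fact \ref{fact_Trace}, $A_n=\N\cap P_n$. Since the canonical surjection $R^{(P_n)}\to P_n$ splits, there is a family $(f_b)_{b\in P_n}$ of linear maps $P_n\to R$ such that, for each $x\in P_n$, the set $\{b:f_b(x)\ne0\}$ is finite and $x=\sum_b f_b(x)b$. The family lies in $H_\theta$, so by elementarity we may take it in $\N$. For $x\in A_n$, the finite set $\{b:f_b(x)\neq 0\}$ is then an element, hence a subset, of $\N$. Therefore
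\[
x\mapsto\sum_{b\in A_n}f_b(x)\,b
\]
is a retraction of $P_n$, and so of $B_n$, onto $A_n$. It follows that $B/A$ has projective terms and that
\[
0\to\Hom_R(B/A,X)\to\Hom_R(B,X)\to\Hom_R(A,X)\to0
\]
is a short exact sequence of complexes. For $X\in\fX$ the last two complexes are exact, and hence so is the first.

\emph{Transfinite extensions.} Let $\langle P^\xi:\xi\le\eta\rangle$ be a $\K_\fX$-filtration of $P=P^\eta$. Each step splits in each degree, so $P_n\cong\bigoplus_{\xi<\eta}P^{\xi+1}_n/P^\xi_n$ is projective. Let $X\in\fX$, and let $\varphi\colon P_n\to X$ satisfy $\varphi d_{n-1}=0$. We construct compatible linear maps $\psi_\xi\colon P^\xi_{n+1}\to X$ with $\psi_\xi d_n=\varphi$ on $P^\xi_n$. Start with $\psi_0=0$, and take unions at limits. Given $\psi_\xi$, use the splitting to extend it to some $\psi\colon P^{\xi+1}_{n+1}\to X$. The map $\varphi-\psi d_n$ on $P^{\xi+1}_n$ vanishes on $P_n^\xi$, and induces a cocycle of the exact complex $\Hom_R(P^{\xi+1}/P^\xi,X)$. So it equals $\chi d_n$ for some $\chi\colon P^{\xi+1}_{n+1}\to X$ vanishing on $P^\xi_{n+1}$. Put $\psi_{\xi+1}=\psi+\chi$. In the end $\varphi=\psi_\eta d_n$, which shows that $\Hom_R(P,X)$ is exact.
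\end{proof}

\section{Reflecting submodels and filtrations}\label{sec_Filt}

No large cardinals are used in this section. We isolate the one property that VP will supply, and show that it is enough.

\begin{definition}\label{def_LS}
An uncountable cardinal $\kappa$ is a \textbf{L\"owenheim--Skolem cardinal for $\K$} if, for every $\theta$, every $M\in\K\cap H_\theta$ and every $X\subseteq H_\theta$ of size ${<}\kappa$, there is an $\N\prec H_\theta$ of size ${<}\kappa$ such that $X\cup\{M\}\subseteq\N$ and $M\res\N\in\K$.
\end{definition}

The following lemma is purely combinatorial. Its indexing by finite sets is familiar from work of Kueker~\cite{Kueker} and from Shelah's presentation theorem. Its induction is Iwamura's passage from chains to directed unions (see \cite[Section 1.A]{AR}).

\begin{lemma}\label{lem_Chain}
Let $\kappa$ be an infinite cardinal, and let $\cS$ be a family of subsets of a set $H$ such that:
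\begin{enumerate}[label=(\roman*)]
\item\label{item_Cofinal} every subset of $H$ of size ${<}\kappa$ is contained in a member of $\cS$ of size ${<}\kappa$;
\item\label{item_Closed} the union of any continuous chain of members of $\cS$ belongs to $\cS$.
\end{enumerate}
Then every $Y\subseteq H$ with $|Y|>\kappa$ is contained in the union of a continuous chain of members of $\cS$, each of size ${<}|Y|$.
\end{lemma}
\begin{proof}
By recursion on $|s|$, choose for each finite $s\subseteq Y$ a set $\N(s)\in\cS$ of size ${<}\kappa$ with
\[
s\cup\bigcup_{t\subsetneq s}\N(t)\subseteq\N(s).
\]
This is possible by \ref{item_Cofinal}, because the union is finite. For infinite $X\subseteq Y$, let $\N(X)$ be the union of the $\N(s)$ over all finite $s\subseteq X$. The map $X\mapsto\N(X)$ is monotone and preserves unions of nonempty chains. Also $X\subseteq\N(X)$ and $|\N(X)|\le|X|+\kappa$.

We show by induction on $|X|$ that $\N(X)\in\cS$. For finite $X$ this holds by construction. If $X$ is infinite, enumerate it in order type $|X|$, and let $X_\xi$ consist of the first $\xi$ elements. By the induction hypothesis, $\langle\N(X_\xi):\xi<|X|\rangle$ is a continuous chain in $\cS$. Its union $\N(X)$ is in $\cS$ by \ref{item_Closed}. For $X=Y$, this is the required chain.
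\end{proof}

\begin{theorem}\label{thm_ZFC}
Suppose $\kappa$ is a L\"owenheim--Skolem cardinal for $\K$, and $\K$ is $\mu$-a.e.\ closed under quotients for some regular uncountable $\mu$ with $|R|<\mu<\kappa$.
\begin{enumerate}[label=(\arabic*)]
\item\label{item_Kap} If $\cf(\kappa)>\omega$, then $\K$ is a ${<}\kappa$-Kaplansky class.
\item\label{item_Dec} If $\K$ is $\mu$-a.e.\ closed under transfinite extensions, then $\K\subseteq\Filt(\K^{\le\kappa})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $M\in\K$, fix $\theta>\kappa$ with $M\in H_\theta$, and put
\[
\cS=\big\{\N\prec H_\theta \ : \ \mu\cup\{M\}\subseteq\N\text{ and }M\res\N\in\K\big\}.
\]
Applying Definition \ref{def_LS} to sets of the form $X\cup\mu$ shows that $\cS$ satisfies clause \ref{item_Cofinal} of Lemma \ref{lem_Chain}, with $H=H_\theta$. Each $\N\in\cS$ meets $\mu$ in the transitive set $\mu$, so the hypothesis on quotients gives
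\begin{equation}\label{eq_Quot}
\frac{M\res\N'}{M\res\N}\in\K\qquad\text{for all }\N\subseteq\N'\text{ in }\cS.
\end{equation}

\ref{item_Kap} Let $X_n\subseteq M_n$ have size ${<}\kappa$ for each $n$. Since $\cf(\kappa)>\omega$, some $\N\in\cS$ of size ${<}\kappa$ contains $\bigcup_nX_n$. The subcomplex $A=M\res\N$ is in $\K$, and $A_n=\N\cap M_n$ has size ${<}\kappa$ and contains $X_n$. Since $H_\theta$ itself belongs to $\cS$, \eqref{eq_Quot} gives $M/A\in\K$.

\ref{item_Dec} We use induction on $|M|$. The case $|M|\le\kappa$ is trivial, so let $|M|>\kappa$. By \eqref{eq_Quot}, every continuous chain in $\cS$ meets the hypotheses of Definition \ref{def_AE}\ref{item_Ext}, so its union is in $\cS$. Hence Lemma \ref{lem_Chain} applies to $Y=\bigcup_nM_n$, a set of size $|M|$. It yields a continuous chain of models $\N_\xi\in\cS$ of size ${<}|M|$ covering $Y$. Then
\[
0\subseteq M\res\N_0\subseteq M\res\N_1\subseteq\dots\subseteq M\res\N_\xi\subseteq\cdots
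\]
is a continuous chain with union $M$. Its consecutive quotients have size ${<}|M|$, and they lie in $\K$ by the definition of $\cS$ and \eqref{eq_Quot}. By the induction hypothesis they lie in $\Filt(\K^{\le\kappa})$, and by \eqref{eq_Refine} so does $M$.
\end{proof}

\section{Vop\v{e}nka's Principle and reflecting submodels}\label{sec_VP}

We use VP in its usual form: every proper class of structures for one set-sized first order language has two distinct members, one of which embeds elementarily into the other.

\subsection{Existence of L\"owenheim--Skolem cardinals}

The next lemma is well known. It is a form of Stavi's theorem on L\"owenheim--Skolem--Tarski numbers (see \cite{MV}), and is called \emph{structural reflection} in \cite{Bagaria}. The disjoint unions in the proof serve only to avoid global choice.

\begin{lemma}\label{lem_SR}
Assume VP, and let $\cC$ be a class of structures for one language. There is a cardinal $\nu$ such that every member of $\cC$ admits an elementary embedding from a member of $\cC$ of size at most $\nu$.
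\end{lemma}
\begin{proof}
We may assume that $\cC$ is closed under isomorphism and, replacing functions and constants by their graphs, that the language is relational. Call $B\in\cC$ \emph{minimal} if no member of $\cC$ of smaller cardinality embeds elementarily into $B$. Among the members of $\cC$ that embed elementarily into a given one, any of least cardinality is minimal. So it suffices to bound the sizes of the minimal structures.

Suppose these sizes are unbounded. For each such size $\nu$, let $D_\nu$ be the disjoint union of the set of all minimal structures with universe $\nu$, expanded by the equivalence relation whose classes are the summands. VP gives an elementary embedding $j\colon D_\nu\to D_{\nu'}$ with $\nu\ne\nu'$. Pick $a\in D_\nu$, and let $A$ and $B$ be the summands containing $a$ and $j(a)$. Relativizing quantifiers to the equivalence classes of these two points shows that $j$ restricts to an elementary embedding $A\to B$. Then $\nu<\nu'$, contrary to the minimality of $B$.
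\end{proof}

\begin{theorem}\label{thm_LS}
Assume VP. For any $\K$, there is a closed unbounded class of L\"owenheim--Skolem cardinals for $\K$.
\end{theorem}
\begin{proof}
For an infinite cardinal $\lambda$, consider the class of all structures
\[
\big(H_\theta,\in,M,(r)_{r\in R},(x_i)_{i<\lambda}\big),
\]
where $\theta$ is regular and uncountable, $M\in\K\cap H_\theta$, and the $x_i$ are arbitrary elements of $H_\theta$. Here $M$, each $r$ and each $x_i$ interprets a constant symbol. Let $\nu(\lambda)$ be the least bound that Lemma \ref{lem_SR} provides for this class.

Given $M\in\K\cap H_\theta$ and $X\subseteq H_\theta$ with $|X|\le\lambda$, choose $x_i\in H_\theta$ with $X\subseteq\{x_i:i<\lambda\}$. There is an elementary embedding
\[
j\colon\big(H_{\bar\theta},\in,\bar M,(r)_{r\in R},(\bar x_i)_{i<\lambda}\big)\to\big(H_\theta,\in,M,(r)_{r\in R},(x_i)_{i<\lambda}\big)
\]
with $\bar M\in\K$ and $|H_{\bar\theta}|\le\nu(\lambda)$. Its range $\N\prec H_\theta$ has size at most $\nu(\lambda)$ and contains $X\cup R\cup\{M\}$. Since $j(\bar M)=M$ and $j$ fixes every integer, $j$ maps each $\bar M_n$ bijectively onto $\N\cap M_n$, and it respects addition and the differentials. It is also $R$-linear, because $j(ry)=j(r)j(y)=rj(y)$. Hence $M\res\N\cong\bar M$, and so $M\res\N\in\K$.

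Consequently, an uncountable cardinal $\kappa$ is a L\"owenheim--Skolem cardinal for $\K$ as soon as $\nu(\lambda)<\kappa$ for all infinite $\lambda<\kappa$. Such cardinals form a closed unbounded class.
\end{proof}

\subsection{Proofs of Theorem \ref{thm_Main} and Corollary \ref{cor_Precover}}

\begin{proof}[Proof of Theorem \ref{thm_Main}]
For \ref{item_A} and \ref{item_C}, fix a regular uncountable $\mu>|R|$ at which the assumed closure properties hold. Theorem \ref{thm_LS} gives a L\"owenheim--Skolem cardinal $\kappa>\mu$ for $\K$ of cofinality $\omega_1$. Both parts now follow from Theorem \ref{thm_ZFC}.

For \ref{item_B}, Lemma \ref{lem_Gor} and part \ref{item_A} give a $\kappa$ with $\K_\fX=\Filt(\K_\fX^{\le\kappa})$. Let $P\in\K_\fX$, and let $\langle P^\xi\rangle_\xi$ be a $\K_\fX^{\le\kappa}$-filtration of $P$. Each $P^\xi$ belongs to $\K_\fX$ and so is exact. This makes
\[
0\to Z_0(P^\xi)\to Z_0(P^{\xi+1})\to Z_0(P^{\xi+1}/P^\xi)\to0
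\]
exact. So the modules $Z_0(P^\xi)=Z_0(P)\cap P^\xi_0$ filter $Z_0(P)$ by members of $\XGP$ of size at most $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Precover}]
Like \cite{Cox}, we rely here on Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Section 2]{SS}: for every set $\cC$ of complexes, $\Filt(\cC)$ is precovering. That is, every complex receives a map from a member of $\Filt(\cC)$ through which all other such maps factor. Since $\K_\fX=\Filt(\K_\fX^{\le\kappa})$, the class $\K_\fX$ is precovering. View a module $A$ as a complex concentrated in degree $-1$. For exact $P$, chain maps $P\to A$ correspond, naturally in $P$, to homomorphisms from $P_{-1}/\operatorname{im}d_{-2}\cong Z_0(P)$ to $A$. So a $\K_\fX$-precover $P\to A$ induces an $\XGP$-precover $Z_0(P)\to A$.
\end{proof}

\subsection{On the choice of the cardinal}

Theorem \ref{thm_Main} does not ask for $\kappa$ to be regular, and the $\kappa$ chosen above is singular. The proof in \cite{Cox} produces a regular one. This too can be recovered from Lemma \ref{lem_SR}, by the standard argument that under VP every closed unbounded class $D$ of ordinals contains a regular cardinal.

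Indeed, apply the lemma to the structures $(V_{\alpha+1},\in,D\cap\alpha)$, where $\alpha$ is a limit point of $D$. We get an elementary embedding $j$ from the structure at some $\beta$ to the structure at some $\alpha>\beta$. Since $j(\beta)=\alpha$, it has a critical point $\delta\le\beta$, which is a regular cardinal. Suppose $\delta\notin D$, so that $\gamma=\sup(D\cap\delta)<\delta$. The least $\varepsilon\in D$ above $\gamma$ satisfies $\delta<\varepsilon<\beta$, and it is fixed by $j$ because it is definable from $\gamma$. So $j$ restricts to a nontrivial elementary embedding $V_{\varepsilon+2}\to V_{\varepsilon+2}$, and Kunen~\cite{Kunen} proved that there is none.

\section{An open question}\label{sec_Question}

By \cite{CoxVP}, no hypothesis weaker than VP yields part \ref{item_A}. Part \ref{item_B} uses L\"owenheim--Skolem cardinals only for the classes $\K_\fX$, and our proof leaves the following question of Cox unanswered.

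\begin{question}[cf.\ \cite{CoxVP}]
Can VP be derived from the deconstructibility of all classes $\XGP$ over all rings?
\end{question}

\end{document}
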